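# Tomita's theorem in Pontryagin spaces of every index, and its failure in Krein spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Tomita's theorem to inner products with any finite number κ of negative squares. The only hypothesis on the weakly closed unital symmetric algebra $A$ is that it has a cyclic and separating vector. We show that $A=A''$ and that the modular operator factors canonically as $\Delta=UP$, where $U-1$ has finite rank. Both $U$ and $P^{it}$ normalize $A$, and the associated conjugation carries $A$ onto $A'$. The phase $U$ is trivial for κ ≤ 1. For every κ ≥ 2 the classical formulation, without $U$, is false. For κ = ∞ the theorem fails even when $\Delta$ is a positive Hilbert space operator.

## 1. Introduction

A *Krein space* is a complex Hilbert space $H$ with a form $[\xi,\eta]=(G\xi,\eta)$, linear in $\xi$, where $G=1-2p_-$ for a Hilbert space projection $p_-$. Its *index* is $\kappa=\operatorname{rank}p_-$. It is a *Pontryagin space* if $\kappa<\infty$. The adjoint for this form is $T^+=GT^*G$. Unless stated otherwise, "selfadjoint", "unitary" and "orthogonal" refer to $[\cdot,\cdot]$.

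A *standard pair* $(A,\Omega)$ consists of a weakly closed unital algebra $A=A^+\subset\mathcal B(H)$ and a nonzero vector $\Omega$ such that $A\Omega$ is dense and $a\mapsto a\Omega$ is injective on $A$.

### Previous results

For κ = 0, Tomita's theorem [14] says that the polar decomposition $j\Delta^{1/2}$ of the closure of $a\Omega\mapsto a^+\Omega$ satisfies

$$\Delta^{it}A\Delta^{-it}=A,\qquad jAj=A',\tag{T}$$

where $j$ is an antiunitary involution. The first identity is the main theorem of Sorce's paper [13].

For κ = 1, Shulman [12] proved a double commutant theorem and the existence of an antiunitary involution $j$ with $jAj=A'$; see also [8, 11].

Earlier, Dadashyan and Horuzhy [4–6] developed modular theory in Pontryagin space. According to their abstracts, on which I rely here, [5] proves Tomita's theorem when the spectrum of $\Delta$ lies in the right half-plane, and [6] removes this restriction. The paper [6] also shows that separating vectors are cyclic for $A'$ when the bicommutant theorem holds for $A$. These abstracts do not specify the index. Theorem B below shows that (T) cannot hold for all standard pairs of any index κ ≥ 2.

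Gottschalk [7, §1] records the case κ = 1 as established, and asks to what extent the theory extends to Krein spaces.

### Results

For an antilinear operator $S$, the adjoint is defined by $[S\xi,\eta]=[S^+\eta,\xi]$.

**Theorem A.** *Let $(A,\Omega)$ be a standard pair of any finite index κ.*

1. *$A'\Omega$ is dense and $A''=A$. The map $a\Omega\mapsto a^+\Omega$ has a closure $S$, and $F=S^+$ is the closure of $b\Omega\mapsto b^+\Omega$, $b\in A'$.*

2. *$\Delta=FS$ is injective and selfadjoint, and $\Lambda=\operatorname{sp}\Delta\setminus[0,\infty)$ is a finite set of eigenvalues of finite algebraic multiplicity. Let $U$ be $\lambda/|\lambda|$ on the root space of each $\lambda\in\Lambda$, and $1$ on the complementary spectral subspace. Put $P=U^{-1}\Delta$. Then $P^{it}$ is a strongly continuous unitary group, and*
$$S=JP^{1/2},\qquad J^2=1,\qquad [J\xi,J\eta]=[U\eta,\xi]$$
*for a bounded antilinear operator $J$.*

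3. *For all real $t$,*
$$P^{it}AP^{-it}=A,\qquad UAU^{-1}=A,\qquad JAJ=A'.$$

4. *$\operatorname{rank}(U-1)\le\max(0,2\kappa-2)$.*

By (4), $U=1$ when κ ≤ 1. Thus Theorem A contains Tomita's theorem and Shulman's extension of it. What is new is the theorem for arbitrary κ, with the phase $U$, and with no bicommutant, bicyclicity or spectral assumption. The next theorem, also new, shows that this formulation is sharp.

**Theorem B.**

1. *If κ < ∞ and $|\arg\lambda|<2\pi/3$ for all $\lambda\in\Lambda$, then (T) holds with the principal powers of $\Delta$.*

2. *For each finite κ ≥ 2 there is a standard pair for which no logarithm of $\Delta$ gives a flow preserving $A$. For κ = 3 its spectrum consists of the cube roots of unity, so the angle $2\pi/3$ is optimal. There is also a pair with κ = 2 for which no antiunitary carries $A$ onto $A'$. The bound in Theorem A(4) is attained for every κ.*

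3. *There is a standard pair with κ = ∞ that has the following properties. It satisfies all conclusions of Theorem A(1). The operator $S$ commutes with $G$, so $S^+S=S^*S=\Delta$, and $S$ has a Hilbert space polar decomposition $J\Delta^{1/2}$. Nevertheless $JAJ\not\subset A'$, and $\Delta^{it}A\Delta^{-it}\not\subset A$ for every real $t\ne0$.*

**Corollary C.** *For κ < ∞, the homomorphism $\mathbb Z\times\mathbb R\to\operatorname{Out}(A)$ induced by $(k,t)\mapsto\operatorname{Ad}(U^kP^{it})$ does not depend on $\Omega$.*

Here $\operatorname{Out}(A)$ is the group of algebra automorphisms modulo conjugations by invertible elements of $A$.

### Methods

We adapt Takesaki's resolvent lemma and van Daele's integral formula [14, 15]; see also [2, §2.5]. Three further ingredients make up for the lack of positivity:

- a compactness argument for unbounded sequences of unitaries (§3);
- positivity of spectral subspaces near infinity (§5);
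- a Liouville argument that separates the phases (§6).

Corollary C uses Connes' matrix trick [3].

We do not use the sharp spectral cutoffs of [13], because the bound in [13, Theorem 3.3] is not valid as stated. Take $A=M_N$ and a density matrix with distinct eigenvalues tending to $1/N$. The cutoff at $1$ then tends to triangular truncation, whose norm is unbounded in $N$. The sigmoid functions used in that proof have poles inside the contour.

## 2. Preliminaries

Through §8, all indices are finite. We use the following classical results of Pontryagin, Krein and Langer [1, 9, 10].

**(F1)** The Hilbert inner product and $p_-$ can be chosen so that $p_-H$ lies in any given dense subspace. All choices give equivalent norms. The range and kernel of a bounded selfadjoint projection are Pontryagin spaces whose indices add up to κ.

**(F2)** The nonreal spectrum of a densely defined selfadjoint operator $D$ is symmetric about $\mathbb R$. It consists of isolated eigenvalues whose Riesz subspaces have total dimension at most $2\kappa$.

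**(F3)** Such a $D$ has a *spectral function*. That is, there are a finite set $c(D)$ of real eigenvalues and bounded selfadjoint projections $E(I)$, defined for finite unions $I$ of real intervals with no endpoint in $c(D)$, with these properties:

- $E$ is additive and multiplicative, and $1-E(\mathbb R)$ is the Riesz projection of the nonreal spectrum.
- $E(I)$ commutes with every bounded operator that commutes with the resolvent of $D$.
- The restriction of $D$ to $E(I)H$ has spectrum in $\bar I$, and it is bounded if $I$ is bounded.
- If $\bar I\cap c(D)=\emptyset$, then $E(I)H$ is a Hilbert space under $[\cdot,\cdot]$.

**Lemma 2.1.** *Let $D$ be selfadjoint, with $p_-H\subset\operatorname{dom}D$. For real $y$ with $|y|>2\|Dp_-\|$,*
$$\|(D-iy)^{-1}\|\le(|y|-2\|Dp_-\|)^{-1}.$$
*The bounded selfadjoint operators*
$$D^{(y)}=\tfrac{y^2}{2}\big((D-iy)^{-1}+(D+iy)^{-1}\big)=y^2D(D^2+y^2)^{-1}$$
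*satisfy $D^{(y)}\xi\to D\xi$ as $y\to\infty$, for each $\xi\in\operatorname{dom}D$.*

*Proof.* The operator $DG$ is selfadjoint in the Hilbert sense, and $D=DG+2Dp_-$. This gives the bound. For $\xi\in\operatorname{dom}D$,
$$-iy(D-iy)^{-1}\xi=\xi-(D-iy)^{-1}D\xi.$$
Hence $-iy(D-iy)^{-1}\to1$ strongly as $|y|\to\infty$, and so $y^2(D^2+y^2)^{-1}\to1$ strongly. Apply this to $D\xi$. ∎

For a closed densely defined operator $T$ between two spaces of index κ, put
$$D_T=\begin{pmatrix}0&T^+\\T&0\end{pmatrix}.$$
This operator is selfadjoint on a space of index $2\kappa$.

**Lemma 2.2.** *$D_T^2=T^+T\oplus TT^+$ is selfadjoint. Its spectrum outside $[0,\infty)$ consists of isolated eigenvalues of total algebraic multiplicity at most $4\kappa$.*

*Proof.* For large $y$, the operator $(D_T-iy)^{-1}(D_T+iy)^{-1}$ is bounded, selfadjoint and injective. Its inverse $D_T^2+y^2$ is therefore selfadjoint. Now remove the Riesz subspace in (F2), which has dimension at most $4\kappa$. On the complement, $D_T^2-w^2=(D_T-w)(D_T+w)$ is invertible for every nonreal $w$. ∎

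## 3. Proof of Theorem A(1)

### Closability

If $u$ is unitary on a Pontryagin space, then $u^*u=G+2u^*p_-u$ and $uu^*=G+2up_-u^*$. Therefore
$$\|u\|^2\le1+2\|p_-u\|^2\le3+4\|p_-up_-\|^2.$$
Since $p_-$ has finite rank, we obtain:

(∗) *If $u_n$ are unitary and $\|u_n\|\to\infty$, then every weak cluster point of $u_n/\|u_n\|$ is nonzero.*

Suppose that $a_n\in A$, $a_n\Omega\to0$ and $a_n^+\Omega\to\eta$. We must show that $\eta=0$.

Put $D_n=D_{a_n}\in M_2(A)$. By (F2) we can choose a nonreal $z$ outside all the spectra $\operatorname{sp}D_n$. Each resolvent set is connected, so $R_n=(D_n-z)^{-1}$ is a norm limit of polynomials in $D_n$ and lies in $M_2(A)$. With $e_1=(\Omega,0)$ and $e_2=(0,\Omega)$, we have
$$(D_n-z)e_1\to-ze_1,\qquad(D_n-z)e_2\to(\eta,-z\Omega),\tag{3.1}$$
and likewise for $\bar z$.

We claim that the unitaries $u_n=(D_n-\bar z)R_n=1+(z-\bar z)R_n$ are uniformly bounded. Otherwise, after passing to a subsequence, (∗) gives a nonzero weak cluster point $w\in M_2(A)$ of $u_n/\|u_n\|$. The vectors $u_n(D_n-z)e_k=(D_n-\bar z)e_k$ are bounded. So (3.1) gives $we_1=0$ and $w(\eta,-z\Omega)=0$. Since $\Omega$ is separating, the first equation makes the first column of $w$ vanish. The second equation then makes the second column vanish. This is a contradiction.

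Thus $R_n$ is bounded and has a weak cluster point $R\in M_2(A)$. By (3.1),
$$-zRe_1=e_1,\qquad-\bar zR^+e_1=e_1,\qquad R(\eta,-z\Omega)=e_2.$$
The first two equations give $R_{11}=-1/z$ and $R_{12}=0$. The first coordinate of the third now gives $\eta=0$.

So the closure $S$ exists. Its graph is invariant under exchanging the two coordinates, that is, $S=S^{-1}$. Hence $F=S^+$ is closed and densely defined, $F=F^{-1}$, and $F^+=S$.

### The commutant

For $a\in A$ and $b\in A'$,
$$[a^+\Omega,b\Omega]=[b^+\Omega,a\Omega].\tag{3.2}$$
Thus $Fb\Omega=b^+\Omega$. Conversely, let $\eta\in\operatorname{dom}F$. For $a,c\in A$,
$$[a\eta,c\Omega]=[\eta,Sc^+a\Omega]=[c^+a\Omega,F\eta]=[a\Omega,cF\eta].$$
So $a\Omega\mapsto a\eta$ has a closure $T$, and
$$T\Omega=\eta,\qquad T^+\Omega=F\eta,\qquad aT\subset Ta,\quad aT^+\subset T^+a\quad(a\in A).\tag{3.3}$$

The operator $D_T^{(y)}$ is bounded, selfadjoint and off-diagonal, and it commutes with every $a\oplus a$. It therefore equals $D_{b_y}$ for some $b_y\in A'$. Applying Lemma 2.1 to the vector $(\Omega,\Omega)$ gives $b_y\Omega\to\eta$ and $b_y^+\Omega\to F\eta$.

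Hence $A'\Omega$ is a core for $F$. In particular it is dense, and $(A',\Omega)$ is a standard pair with Tomita operator $F$.

### The bicommutant

Let $x=x^+\in A''$. Then $[F\eta,x\Omega]=[x\Omega,\eta]$ for $\eta\in A'\Omega$, and hence for all $\eta\in\operatorname{dom}F$. Thus $x\Omega\in\operatorname{dom}S$ and $Sx\Omega=x\Omega$. So there are $a_n=a_n^+\in A$ with $a_n\Omega\to x\Omega$. It follows that $a_n\to x$ pointwise on $A'\Omega$.

By (F1), choose $p_-H\subset A'\Omega$. Then $\sup_n\|a_np_-\|<\infty$. For fixed large $|y|$, Lemma 2.1 shows that the operators $(a_n-iy)^{-1}\in A$ are uniformly bounded. They converge to $(x-iy)^{-1}$ on the dense subspace $(x-iy)A'\Omega$, and hence strongly. Thus $x^{(y)}\in A$ for all large $y$. Letting $y\to\infty$ gives $x\in A$. Since $A''$ is spanned by its selfadjoint elements, $A''=A$. ∎

## 4. Proof of Theorem A(2)

This section uses only that $S=S^{-1}$ is closed, densely defined and antilinear.

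Regard $S$ as a linear map from $H$ to its conjugate space, and apply Lemma 2.2. The two summands are $\Delta=FS$ and the conjugate of $SF=\Delta^{-1}$. They have the same total multiplicity outside $[0,\infty)$. So $\Delta$ is injective and selfadjoint, and the Riesz subspace $N$ of $\Lambda$ satisfies
$$\dim N\le2\kappa.\tag{4.1}$$

### Splitting off a Hilbert space

Since $\Delta$ is injective, $0\notin c(\Delta)$. Apply (F3) to the set $\{s\in\mathbb R:|s|<\varepsilon\text{ or }|s|>1/\varepsilon\}$ with $\varepsilon$ small. This gives orthogonal decompositions
$$H=H_0\oplus H_1,\qquad\Delta=\Delta_0\oplus\Delta_1.$$
Here $\Delta_0$ is bounded and invertible, $H_1$ is a Hilbert space, and $\Delta_1$ is positive and injective. For large $r$ put
$$H_r=H_0\oplus1_{[1/r,r]}(\Delta_1)H_1.$$
The selfadjoint projections $Q_r$ onto $H_r$ tend strongly to $1$. By the spectral theorem, for large $r$,
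$$H_r=\Big\{\xi\in\bigcap_{n\in\mathbb Z}\operatorname{dom}\Delta^n:\ \limsup_{|n|\to\infty}\|\Delta^n\xi\|^{1/|n|}\le r\Big\}.\tag{4.2}$$

The space $H_r$ lies in $\operatorname{dom}S\cap\operatorname{dom}F$. Both operators are bounded on it by the closed graph theorem. For $\xi\in H_r$ we have $\Delta S\xi=F\xi=S\Delta^{-1}\xi$, and so $\Delta^nS\xi=S\Delta^{-n}\xi$ for all $n\in\mathbb Z$. By (4.2), $S$ and $F$ preserve $H_r$. Since they are mutually adjoint, they both commute with $Q_r$.

Replacing $H_0$ by one of the spaces $H_r$, we may assume that $S=S_0\oplus S_1$ with $S_0$ bounded.

### The polar decomposition

On $H_1$ we have $U=1$ and $P=\Delta_1$, and we take the usual polar decomposition of $S_1$.

On $H_0$ we use the holomorphic functional calculus. Since $\Delta_0^+=\Delta_0$ and $S_0\Delta_0S_0=\Delta_0^{-1}$, the set $\Lambda$ is invariant under $\lambda\mapsto\bar\lambda$ and $\lambda\mapsto1/\bar\lambda$. Moreover, $f(\Delta_0)^+$ corresponds to the function $\overline{f(\bar z)}$, and $S_0f(\Delta_0)S_0$ to the function $\overline{f(1/\bar z)}$.

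Let $u(z)$ equal $1$ near $(0,\infty)$ and $\lambda/|\lambda|$ near each $\lambda\in\Lambda$. Let $k(z)=\operatorname{Log}(z/u(z))$ and $K=k(\Delta_0)$. On $H_0$ we then have $U=u(\Delta_0)$, $P=e^K$, and
$$U^+=U,\quad K^+=K,\quad\operatorname{sp}K\subset\mathbb R,\quad S_0US_0=U^{-1},\quad S_0KS_0=-K.$$
Define $P^w=e^{wK}$ and $J=S_0e^{-K/2}$ on $H_0$. Then $J^2=1$ and
$$[J\xi,J\eta]=[\Delta P^{-1/2}\eta,P^{-1/2}\xi]=[U\eta,\xi].$$
This proves (2). On every $H_r$ we have $P^w=e^{wk(\Delta)}$, so the construction does not depend on the splitting. ∎

We record three consequences. First, since $K$ has real spectrum,
$$\|P^{it}\|\le C_\varepsilon e^{\varepsilon|t|}\quad\text{for every }\varepsilon>0.\tag{4.3}$$
Second, on each $H_r$,
$$F=P^{1/2}UJ=JU^{-1}P^{-1/2}.\tag{4.4}$$
Third, the operators associated with $F$ in place of $S$ are $\Delta^{-1}$, $U^{-1}$, $P^{-1}$ and $J'=UJ=JU^{-1}$.

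## 5. The resolvent lemma

**Lemma 5.1.** *Let $z\notin[0,\infty)$, $b\in A'$ and $\xi\in\operatorname{dom}\Delta$. If $(\Delta-z)\xi=b\Omega$, then $\xi\in A\Omega$.*

*Proof.* Apply (3.3) to the pair $(A',\Omega)$. We get a closed operator $T$ such that $T$ and $T^+$ commute with $A'$, $T\Omega=\xi$, and $T^+\Omega=S\xi$. Since $A''=A$, it suffices to show that $T$ is bounded.

Let $E$ be the spectral function of $D_T^2$. Take $0<c<d$ with $c^2$ larger than every point of $c(D_T^2)$. By (F3),
$$E([c^2,d^2])=p\oplus q,$$
where $p,q\in A''=A$ are selfadjoint projections whose ranges are Hilbert spaces. This projection commutes with the resolvent of $D_T$, and its range lies in $\operatorname{dom}D_T$. Hence $D_T(p\oplus q)=D_v$ for a bounded operator $v=qvp\in A$, and
$$v\Omega=q\xi,\qquad v^+\Omega=pS\xi.$$

Put $X=[v^+\Omega,v^+\Omega]^{1/2}$ and $Y=[v\Omega,v\Omega]^{1/2}$. Then
$$[b\Omega,v\Omega]=[v^+\Omega,S\xi]-z[\xi,v\Omega]=X^2-zY^2.$$

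On the Hilbert space $qH$ we have $vv^+\ge c^2$, so $X^2\ge c^2[q\Omega,q\Omega]$. The operators $b$ and $b^+$ preserve $qH$ and are mutually adjoint there. The squared norm of $b$ on this Hilbert space is the spectral radius of $b^+b|_{qH}$, which is at most $\beta^2:=\|b^+b\|$. Since $[b\Omega,v\Omega]=[bq\Omega,v\Omega]$, the Cauchy–Schwarz inequality in $qH$ gives the second inequality in
$$\sqrt{2(|z|-\operatorname{Re}z)}\;XY\le|X^2-zY^2|\le\frac\beta c\,XY.$$
The first inequality follows from $X^4+|z|^2Y^4\ge2|z|X^2Y^2$.

For $c$ large, independently of $d$, this forces $XY=0$. Then $v\Omega=0$ or $v^+\Omega=0$, so $v=0$. Hence $E([c^2,d^2])=0$ for all $d>c$.

The range of $E([c^2,\infty))$ is now a Hilbert space on which $D_T^2$ is selfadjoint with empty spectrum, so this range is zero. By Lemma 2.2, the same holds for $E((-\infty,-c^2])$ when $c$ is large. Thus $D_T^2$ is everywhere defined. So is $T$, which is therefore bounded. ∎

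Write $x^{[r]}=Q_rx|_{H_r}$ for the compression of $x\in\mathcal B(H)$, and put $\alpha=\operatorname{Ad}U$.

**Lemma 5.2.** *Suppose that $a\in A$, $b\in A'$ and $(\Delta-z)a\Omega=b\Omega$. Put $x=\alpha(Jb^+J)$. Then on $H_r$,*
$$x^{[r]}=P^{1/2}\alpha(a)^{[r]}P^{-1/2}-zP^{-1/2}a^{[r]}P^{1/2}.\tag{5.1}$$

*Proof.* Let $\xi=c\Omega$ and $\eta=d\Omega$ lie in $\operatorname{dom}F$, with $c,d\in A$. Then
$$[b\eta,\xi]=[b\Omega,d^+c\Omega]=[c^+d\Omega,a^+\Omega]-z[da\Omega,c\Omega].$$
Since $ca^+\Omega=SaS\xi$ and $da\Omega=Sa^+S\eta$, this says that
$$[b\eta,\xi]=[aS\xi,F\eta]-z[aF\xi,S\eta].\tag{5.2}$$

We extend this identity to $H_r$. Fix $z_0<0$ outside $\Lambda$ and put $R=(\Delta-z_0)^{-1}$. The operator $SR$ is bounded by the closed graph theorem. For $\zeta\in\operatorname{dom}F$ we have $z_0R\zeta=FSR\zeta-\zeta$. So $R\zeta\in\operatorname{dom}F$, and
$$z_0FR\zeta=SR\zeta-F\zeta.$$
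Thus $R\zeta$, $SR\zeta$ and $FR\zeta$ depend continuously on $\zeta$ in the graph norm of $F$.

By Lemma 5.1, $RA'\Omega\subset A\Omega$, so (5.2) holds for $\xi,\eta\in RA'\Omega$. Since $A'\Omega$ is a core for $F$, it holds on $R(\operatorname{dom}F)$, which contains $H_r$.

On $H_r$, equation (5.2) reads $(b^+)^{[r]}=Sa^{[r]}S-\bar zFa^{[r]}F$. Conjugating by $F$ gives
$$F(b^+)^{[r]}F=\Delta a^{[r]}\Delta^{-1}-za^{[r]}.$$
By (4.4), the left side is $P^{1/2}x^{[r]}P^{-1/2}$. This proves (5.1). ∎

## 6. Proof of Theorem A(3)

The operator $U$ is diagonalizable with finitely many eigenvalues, all of modulus one. Let $W$ be the set of their ratios. Every $y\in\mathcal B(H)$ decomposes uniquely as $\sum_{\omega\in W}y_\omega$ with $\alpha(y_\omega)=\omega y_\omega$. Since $\Delta\Omega=\Omega$, we have $U\Omega=\Omega$. Therefore
$$\operatorname{sp}\Delta\subset\Sigma:=\bigcup_{\omega\in W}\omega[0,\infty).$$
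Put $\sigma_t=\operatorname{Ad}P^{it}$.

Fix $b\in A'$ and let $x=\alpha(Jb^+J)$. For $z\notin\Sigma$, Lemma 5.1 gives $a(z)\in A$ with $a(z)\Omega=(\Delta-z)^{-1}b\Omega$.

### Solving for $a(z)$

Let $\delta$ be the commutator with $\log P|_{H_r}$, acting on $\mathcal B(H_r)$. It is the difference of two commuting bounded operators with real spectrum, so its spectrum is real. The $\omega$-component of (5.1) is
$$x_\omega^{[r]}=\omega\big(e^{\delta/2}+\zeta e^{-\delta/2}\big)\,a(z)_\omega^{[r]},\qquad\zeta=-z/\omega\notin(-\infty,0].$$

The Fourier transform of $1/\cosh$ gives
$$\frac1{e^{s/2}+\zeta e^{-s/2}}=\int_{\mathbb R}\frac{\zeta^{-1/2-it}e^{ist}}{2\cosh\pi t}\,dt,\qquad|\operatorname{Im}s|<\pi-|\arg\zeta|,$$
with locally uniform convergence. Substitute $\delta$ for $s$ by the holomorphic calculus, let $r\to\infty$, and sum over $\omega$. We obtain
$$a(z)=\sum_{\omega\in W}\frac1\omega\int_{\mathbb R}\frac{(-z/\omega)^{-1/2-it}}{2\cosh\pi t}\,\sigma_t(x_\omega)\,dt.\tag{6.1}$$
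These integrals converge strongly by (4.3).

### Separating the phases

Let $\ell$ be a weakly continuous linear functional on $\mathcal B(H)$ that vanishes on $A$. Let $\Phi_\omega(z)$ be its value on the $\omega$-term of (6.1).

The function $\Phi_\omega$ is holomorphic off the single ray $\omega[0,\infty)$. By (4.3), it is bounded by a constant times $|z|^{-1/2}$ outside any open sector around that ray. Since $a(z)\in A$, we have $\sum_\omega\Phi_\omega=0$ off $\Sigma$.

On a thin sector around $\omega(0,\infty)$, the function $-\sum_{\omega'\ne\omega}\Phi_{\omega'}$ therefore extends $\Phi_\omega$ holomorphically, with the same kind of bound. So $\Phi_\omega$ extends to $\mathbb C\setminus\{0\}$ and satisfies $|\Phi_\omega(z)|\le C|z|^{-1/2}$ there. The singularity at $0$ is removable, and Liouville's theorem gives $\Phi_\omega=0$.

Now take $z=-\omega e^s$ with $s$ real. The continuous integrable function $\ell(\sigma_t(x_\omega))/\cosh\pi t$ has zero Fourier transform, so it vanishes. Since $A$ is weakly closed and $\ell$ was arbitrary, $\sigma_t(x_\omega)\in A$ for all $t$ and $\omega$. Taking linear combinations gives
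$$\alpha^k\sigma_t(JA'J)\subset A\qquad(k\in\mathbb Z,\ t\in\mathbb R).\tag{6.2}$$

Apply this to $(A',\Omega)$, whose commutant is $A$, whose phase is $U^{-1}$, and whose conjugation is $J'=UJ$. We get $JAJ=\alpha^{-1}(J'AJ')\subset A'$. Together with (6.2) for $k=t=0$, this gives $JAJ=A'$. Now (6.2) says that $\alpha^k\sigma_t(A)\subset A$ for all $k$ and $t$. Equality follows by taking inverses. ∎

## 7. Consequences

Put $A_\omega=\{a\in A:\alpha(a)=\omega a\}$ and $\varphi(a)=[a\Omega,\Omega]$. By Theorem A(3), $A=\bigoplus_{\omega\in W}A_\omega$. Since $U^+=U$ and $U\Omega=\Omega$,
$$A_\omega A_{\omega'}\subset A_{\omega\omega'},\qquad A_\omega^+=A_\omega,\qquad A_\omega\Omega\subset\ker(U-\omega),$$
and $\varphi$ vanishes on $A_\omega$ for $\omega\ne1$.

### Proof of Theorem A(4)

The space $N=\operatorname{ran}(U-1)$ is the range of a selfadjoint Riesz projection, and it is invariant under $S$ and $F$. Applying (4.1) to $S|_N$ shows that $\dim N$ is at most twice the index of $N$. It therefore suffices to show that $N^\perp=\ker(U-1)$ has nonzero index whenever $N\ne0$.

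Suppose instead that $N\neq0$ and $N^\perp$ is a Hilbert space. Then $\varphi(c^+c)>0$ for all nonzero $c\in A_1$.

Let $0\ne x\in A_\omega$. Since $x^+\Omega\ne0$, there is $y\in A$ with $\varphi(xy)\ne0$, and we may take $y\in A_{1/\omega}$. Then $\varphi(y^+x^+xy)>0$, so $x^+x\ne0$. By repeated squaring, no nonzero selfadjoint element of any $A_\omega$ is nilpotent.

Take $\lambda\in\Lambda$ and put $\omega=\lambda/|\lambda|$. By Lemma 5.1 with $b=0$, an eigenvector for $\lambda$ has the form $x\Omega$ with $x\in A$. Since $\Omega$ is separating, $x\in A_\omega$. For $c\in A$,
$$\varphi(xc)=[Sc^+\Omega,Sx\Omega]=[\Delta x\Omega,c^+\Omega]=\lambda\varphi(cx).$$

The elements $x^+x$ and $xx^+$ of $A_{\omega^2}$ are not nilpotent. Since $W$ is finite, $\omega^{2m}=1$ for some $m\ge1$. Their $m$-th powers are then nonzero selfadjoint elements of $A_1$. So both values of $\varphi$ in
$$\varphi\big((xx^+)^{2m}\big)=\lambda\,\varphi\big((x^+x)^{2m}\big)$$
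are strictly positive. This contradicts $\lambda\notin[0,\infty)$. ∎

### Proof of Theorem B(1)

Let $L$ act as $i\theta$ on $\ker(U-e^{i\theta})$, where $|\theta|<2\pi/3$. The calculus of §4 gives $U=e^L$, $L^+=L$ and $JLJ=-L$. The principal powers of $\Delta$ are $\Delta^w=e^{wL}P^w$.

Each nonzero $A_\omega$ has $\omega=e^{i\theta}$ with $|\theta|<2\pi/3$. Suppose that $a\in A_\omega$ maps the $i\theta'$-eigenspace of $L$ nontrivially into the $i\theta''$-eigenspace. Then $\theta+\theta'-\theta''$ lies in $2\pi\mathbb Z$ and has modulus less than $2\pi$, so it is zero.

Hence $La-aL=i\theta a$, and $e^{wL}$ normalizes $A$ for all complex $w$. So $\Delta^{it}$ normalizes $A$.

Finally, put $j=Je^{-L/2}=e^{L/2}J$. Then $S=j\Delta^{1/2}$, $j^2=1$, $[j\xi,j\eta]=[\eta,\xi]$ and $jAj=A'$. ∎

### Proof of Corollary C

Let $\Omega_1$ and $\Omega_2$ be cyclic and separating for $A$. Let $M_2(A)$ act by left multiplication on the $2\times2$ matrices with entries in $H$, a space of index $4\kappa$. The vector $\operatorname{diag}(\Omega_1,\Omega_2)$ is cyclic and separating.

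Its Tomita operator exchanges the $(m,n)$ and $(n,m)$ entries. So its modular operator acts on each entry separately, and equals $\Delta_{\Omega_n}$ on the $(n,n)$ entry.

Fix $(k,t)$, and let $\gamma,\gamma_1,\gamma_2$ be the automorphisms $\operatorname{Ad}(U^kP^{it})$ of the three pairs. Then $\gamma(ae_{nn})=\gamma_n(a)e_{nn}$. Consequently $\gamma(e_{21})=ve_{21}$ and $\gamma(e_{12})=v^{-1}e_{12}$ for an invertible $v\in A$. Applying $\gamma$ to $ae_{22}=e_{21}(ae_{11})e_{12}$ gives $\gamma_2(a)=v\gamma_1(a)v^{-1}$. ∎

## 8. Proof of Theorem B(2)

Let $\mathfrak A$ be a finite-dimensional unital algebra with involution $+$. Let $\varphi$ be a Hermitian functional for which $[u,v]=\varphi(v^+u)$ is nondegenerate. The left multiplications on $H=\mathfrak A$, with $\Omega=1$, form a standard pair. Its modular operator is the Nakayama automorphism, determined by $\varphi(v\,\Delta u)=\varphi(uv)$.

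**No modular flow.** Let $n\ge2$ and $q=e^{2\pi i/n}$. Take the Taft algebra with generators $g=g^+$ and $x=x^+$ and relations
$$g^n=1,\qquad x^2=0,\qquad gx=qxg.$$
It has the basis $g^k,g^kx$ for $0\le k<n$. Let $\varphi$ be the coefficient of $x$. The form vanishes on the span of the $g^k$ and on the span of the $g^kx$, and it pairs these two spans nondegenerately. So $\kappa=n$.

Direct calculation gives $\Delta g=qg$ and $\Delta x=x$. Thus $\operatorname{sp}\Delta$ is the set of $n$-th roots of unity, and $\operatorname{Ad}\Delta$ cyclically permutes the $n$ characters of $A$.

Suppose that $e^K=\Delta$ and that $e^{itK}$ normalizes $A$ for all real $t$. By analytic continuation it does so for all complex $t$. Then $\operatorname{Ad}\Delta$ is joined to the identity by a path of automorphisms. It must therefore fix each of the finitely many characters, a contradiction.

**No antiunitary.** Take $\mathfrak A=M_2(\mathbb C)$ with its usual involution, and $\varphi=\operatorname{tr}(\rho\,\cdot)$ with $\rho=\operatorname{diag}(1,-1)$. Then κ = 2. The adjoint of right multiplication by $c$ is right multiplication by $\rho c^*\rho$.

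If all entries of $c$ equal $1$, then $c\rho c^*=0$. So $A'$ contains an element $b\ne0$ with $b^+b=0$. The algebra $A$ contains no such element. Conjugation by an antiunitary preserves products and adjoints, so it cannot carry $A$ onto $A'$.

**The rank bound.** Let $m\geq1$. Take the algebra with selfadjoint basis $1,x_1,y_1,\dots,x_m,y_m,Z$, where $x_ky_k=-y_kx_k=iZ$ and all other products of basis elements different from $1$ vanish. Let $\varphi$ be the coefficient of $Z$.

Then $\kappa=m+1$. The operator $\Delta$ fixes $1$ and $Z$, and equals $-1$ on the span of the $x_k$ and $y_k$. So $\operatorname{rank}(U-1)=2m=2\kappa-2$. ∎

## 9. Proof of Theorem B(3)

We build a product from the weight $e^{\pi x}$. The operator $\Delta$ will be an imaginary translation, which preserves this weight. The operators $\Delta^{it}$ will be real translations, which do not.

### The algebra

Let $\mathcal E$ be the span of the entire functions $e^{-ax^2+bx}$ with $a>0$ and $b\in\mathbb C$. It is closed under products, multiplication by $e^{\pi x}$, complex translations and the Fourier transform. Contours may be shifted freely in the integrals below. Define the following operations on $\mathcal E$:
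$$\tau^sf(x)=f(x+is),\qquad f^\sharp(x)=\overline{f(\bar x)},\qquad\Gamma f(x)=\int_{\mathbb R}e^{-y^2}f(x-y)\,dy,$$
$$B(f,g)=\int_{\mathbb R}f\cdot\tau^3g\,dx,\qquad f\star g=\Gamma\big(e^{\pi x}\cdot\tau^{-1}\Gamma f\cdot\tau\Gamma g\big).$$

The operator $\Gamma$ commutes with translations and with $\sharp$, and it is symmetric for $B$. We have
$$(f\star g)^\sharp=g^\sharp\star f^\sharp,\qquad\overline{B(f,g)}=B(g^\sharp,f^\sharp),\tag{9.1}$$
and
$$\Psi(f,g,h):=B(f\star g,h)=\int_{\mathbb R}e^{\pi x}\,\Gamma f(x-i)\,\Gamma g(x+i)\,\Gamma h(x+3i)\,dx=B(f,g\star h).\tag{9.2}$$
For the last equality, shift $x$ to $x-i$ in $B(f,g\star h)$ and use $e^{2\pi i}=1$.

Let $\mathfrak A=\mathbb C\oplus\mathcal E\oplus\mathcal E\oplus\mathbb C$. Write $1,X_f,Y_f,Z$ for elements of the four summands, and give them degrees $0,1,2,3$. Let $1$ be the unit, let all products of degree above $3$ vanish, and put
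$$X_fX_g=Y_{f\star g},\qquad X_fY_g=Y_fX_g=B(f,g)Z.$$
This algebra is associative by (9.2). By (9.1) it has the involution $X_f^+=X_{f^\sharp}$, $Y_f^+=Y_{f^\sharp}$, $Z^+=Z$. Let $\varphi$ be the coefficient of $Z$, and put $[u,v]=\varphi(v^+u)$.

### The Krein space

The form
$$(f,g)=B(g^\sharp,f)=\int_{\mathbb R}\tau^{3/2}f\cdot\overline{\tau^{3/2}g}\,dx$$
is positive definite on $\mathcal E$. Let $\mathcal K$ be the completion, and put $H=\mathbb C\oplus\mathcal K\oplus\mathcal K\oplus\mathbb C$. Then $[u,v]=(Gu,v)$, where $G$ reverses the four coordinates. So $H$ is a Krein space of infinite index.

Write $f(x)=\int\hat f(p)e^{ipx}dp$. Up to a constant factor in the norm, this identifies $\mathcal K$ with $L^2(e^{-3p}dp)$. The operator $\tau^s$ becomes multiplication by $e^{-sp}$, the operator $\Gamma$ becomes multiplication by a Gaussian, and $\sharp$ becomes $\hat f(p)\mapsto\overline{\hat f(-p)}$.

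Each $\tau^s\Gamma$ is thus bounded on $L^2(dx)$. Since $e^{\pi x}\tau^{\pm1}\Gamma f$ is a bounded function on $\mathbb R$, the maps $g\mapsto f\star g$ and $g\mapsto g\star f$ are bounded on $\mathcal K$. So are the functionals $g\mapsto B(f,g)$ and $g\mapsto B(g,f)=B(\tau^6f,g)$.

Hence left and right multiplication by $u\in\mathfrak A$ extend to bounded operators $L_u$ and $R_u$ on $H$, with $L_u^+=L_{u^+}$. Put
$$A=\{L_u:u\in\mathfrak A\}'',\qquad\Omega=1.$$
Then $A=A^+=A''$ and $R_u\in A'$. So $\Omega$ is cyclic, and hence separating, for both $A$ and $A'$.

### The modular operator

By uniqueness of Fourier transforms, the functions $e^{-p^2+ibp}$, $b\in\mathbb R$, are total in $L^2(w(p)dp)$ whenever $w$ is a finite sum of real exponentials. Therefore $\mathcal E$ is a core for every real power of the operator $M$ of multiplication by $e^{6p}$ on $\mathcal K$. Also $\|f^\sharp\|=\|M^{1/2}f\|$.

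It follows that $u\mapsto u^+$ has a closure $S=J\Delta^{1/2}$, where
$$\Delta=1\oplus M\oplus M\oplus1.$$
The operator $S$ commutes with $G$. So $F=S^+=S^*=J\Delta^{-1/2}$, and $\mathfrak A$ is a core for $F$. The operator $J$ and all powers $\Delta^w$ preserve $\mathfrak A$.

Apply (3.2) with $a=L_u$. It shows that $Fb\Omega=b^+\Omega$ for $b\in A'$. Since $\mathfrak A\subset A'\Omega$, the operator $F$ is the Tomita operator of $A'$.

Next apply (3.2) with $b=R_u$ and any $a\in A$. Since $\mathfrak A$ is a core for $F$, it shows that $Sa\Omega=a^+\Omega$. So $S$ is the Tomita operator of $A$, and all conclusions of Theorem A(1) hold.

### Failure of invariance

On $\mathcal E$ we have $M^wf(x)=f(x-6iw)$. Shifting the contour in (9.2) gives
$$\Psi(M^wf,M^wg,M^wh)=e^{6\pi iw}\,\Psi(f,g,h).$$
For $f=g=h=e^{-x^2}$, the value $\Psi(f,g,h)$ is a nonzero Gaussian integral. Moreover $X_fX_gX_h=\Psi(f,g,h)Z$ and $\Delta^wZ=Z$. Thus $\Delta^w$ can be multiplicative on $\mathfrak A$ only if $e^{6\pi iw}=1$.

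Suppose that $\Delta^{it}A\Delta^{-it}\subset A$. Since $\Omega$ is separating, $\Delta^{it}L_u\Delta^{-it}=L_{\Delta^{it}u}$. So $\Delta^{it}$ is multiplicative, which gives $e^{-6\pi t}=1$ and $t=0$.

Suppose that $JAJ\subset A'$. In the same way $JL_uJ=R_{Ju}$, so $J$ reverses products. Then $\Delta^{1/2}=JS$ is multiplicative on $\mathfrak A$. This contradicts $e^{3\pi i}=-1$. ∎

## References

1. J. Bognár, *Indefinite Inner Product Spaces*, Springer, 1974.
2. O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 1*, 2nd ed., Springer, 1987.
3. A. Connes, Une classification des facteurs de type III, *Ann. Sci. École Norm. Sup.* 6 (1973), 133–252.
4. K. Yu. Dadashyan and S. S. Horuzhy, Field algebras in quantum theory with indefinite metric. II, *Theoret. and Math. Phys.* 62 (1985), 21–30.
5. K. Yu. Dadashyan and S. S. Horuzhy, Part III, *ibid.* 70 (1987), 125–133.
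6. K. Yu. Dadashyan and S. S. Horuzhy, Part IV, *ibid.* 72 (1987), 921–929.
7. H. Gottschalk, Complex velocity transformations and the Bisognano–Wichmann theorem for quantum fields acting on Krein spaces, arXiv:math-ph/0408048.
8. E. Kissin and V. Shulman, *Representations on Krein Spaces and Derivations of C\*-Algebras*, Longman, 1997.
9. M. G. Krein and H. Langer, On the spectral function of a self-adjoint operator in a space with indefinite metric, *Dokl. Akad. Nauk SSSR* 152 (1963), 39–42.
10. H. Langer, Spectral functions of definitizable operators in Krein spaces, *Lecture Notes in Math.* 948, Springer, 1982, 1–46.
11. S. N. Litvinov, Bicyclic WJ\*-algebras in Pontryagin space of type Π₁, *Funct. Anal. Appl.* 26 (1992), 188–195.
12. V. S. Shulman, Quasivectors and Tomita–Takesaki theory for operator algebras on Π₁-spaces, *Rev. Math. Phys.* 9 (1997), 749–783.
13. J. Sorce, A short proof of Tomita's theorem, arXiv:2309.16762.
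14. M. Takesaki, *Tomita's Theory of Modular Hilbert Algebras and its Applications*, Lecture Notes in Math. 128, Springer, 1970.
15. A. van Daele, A new approach to the Tomita–Takesaki theory of generalized Hilbert algebras, *J. Funct. Anal.* 15 (1974), 378–393.
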